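\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cond}{cond}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathsf G}
\newcommand{\sfb}{\mathsf b}
\newcommand{\HB}{\mathcal H_{\mathrm B}}
\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fQ}{\mathfrak Q}
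\newcommand{\fP}{\mathfrak P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Global convergence of Gaussian mixtures in the\\ Hellinger--Kantorovich--Boltzmann gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study variational inference with mixtures of $N$ scaled Gaussians whose covariances, means, and masses follow the gradient flow of the relative Boltzmann entropy in the Hellinger--Kantorovich (HK) geometry. The target is an arbitrary smooth log-Lipschitz perturbation of a Gaussian on $\R^d$ and may have any number of modes. We prove that a randomly initialized mixture of narrow Gaussians follows the solution of the full HK--Boltzmann equation, uniformly in time, with an error $N^{-2/(d+2)+o(1)}$ in relative entropy. Although the optimization problem is not convex, the mixture therefore reaches the target up to this error. When the Hellinger part is present, the exponential rate does not depend on the target.

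In dimension one, and for the pure natural-gradient flow in any dimension, the result concerns the unmodified equations. Otherwise we add to the energy a safeguard that acts only on very eccentric components and whose threshold may tend to infinity with $N$. With a stronger safeguard, a dominant Hellinger part, and fixed dimension, the number of components needed is polynomial in the height of the energy barriers, and the time is logarithmic.

\medskip\noindent
\emph{MSC (2020) Subject Classifications:} Primary: 49Q22. Secondary: 35Q84, 62F15, 65M75.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi$ be a finite measure on $\R^d$, for instance an unnormalized Bayesian posterior. Variational inference approximates $\pi$ by minimizing the relative Boltzmann entropy
\[
\HB(\rho|\pi)=\int_{\R^d}\LB\Big(\frac\rho\pi\Big)\pi\dd x,\qquad \LB(r)=r\log r-r+1,
\]
over a class of densities with finitely many parameters. For single Gaussians and strongly log-concave targets, the resulting gradient flows are well understood. We refer to \cite{LCBBR22} for the Wasserstein geometry, to \cite{LaiChe26} for the Fisher--Rao geometry, and to Liero, Mielke, Tse, and Zhu \cite{LMTZ25} for the Hellinger--Kantorovich (HK) geometry, which combines the two.

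A single Gaussian cannot describe a multimodal target, and the usual remedy is a Gaussian mixture. The entropy is then a nonconvex function of the parameters. It has poor stationary points for every number of components, such as a stationary single Gaussian divided into equal parts. Lambert, Chewi, Bach, Bonnabel, and Rigollet derived the Wasserstein gradient flow for mixtures. They expressed the hope that it leads to a good approximation of $\pi$ when there are enough components \cite[Sec.\,5 and App.\,J]{LCBBR22}. We prove such a statement for the whole family of HK flows, up to a safeguard described below.

\paragraph{The HK--Boltzmann gradient system over Gaussian mixtures}
Fix $\alpha,\beta\ge0$ with $\alpha+\beta>0$. The HK geometry \cite{LiMiSa18} has the Onsager operator $\K(\rho)\xi=-\alpha\Div(\rho\nabla\xi)+\beta\rho\xi$, and the gradient-flow equation for $\HB(\cdot|\pi)$ is
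\begin{equation}\label{eq:PDE}
\partial_t\bar\rho=\alpha\Div(\bar\rho\nabla\bar h)-\beta\bar\rho\,\bar h,\qquad \bar h=\log(\bar\rho/\pi).
\end{equation}
Let $\G(\Sigma,m)$ be the Gaussian probability density with covariance $\Sigma$ and mean $m$. We consider mixtures and Gaussian averages
\[
\rho=\sum_{i=1}^N\rho_i,\qquad\rho_i=\kappa_i\G(\Sigma_i,m_i),\qquad \av f_i=\int_{\R^d} f\,\G(\Sigma_i,m_i)\dd x.
\]
Each component is given the reduced Onsager operator of \cite{LMTZ25}. The energy is
\[
\mathsf E=\HB(\rho|\pi)+\sum_{i}\kappa_iP(\Sigma_i),
\]
where the function $P\ge0$ is the \emph{safeguard}. With $h=\log(\rho/\pi)$, the gradient flow reads
\begin{equation}\label{eq:ODE}
\begin{aligned}
\dot\Sigma_i&=-\alpha(H_i\Sigma_i+\Sigma_iH_i)-\beta\Sigma_iH_i\Sigma_i,\qquad H_i=\av{\nabla^2h}_i+2\,\mathrm DP(\Sigma_i),\\
\dot m_i&=-(\alpha I+\beta\Sigma_i)\av{\nabla h}_i,\\
\dot\kappa_i&=-\beta\kappa_i\big(\av h_i+P(\Sigma_i)\big).
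\end{aligned}
\end{equation}
For $P=0$, this is the system of \cite{LMTZ25} if $N=1$, the Gaussian particle system of \cite{LCBBR22} if $\beta=0$, and a natural-gradient flow for mixtures as in \cite{LiKhSc19} if $\alpha=0$.

Our safeguard $P_K$ depends on a threshold $K\ge1$. It vanishes, together with its derivative, whenever the condition number of $\Sigma$ is at most $K/d^2$. All components of moderate eccentricity thus obey the unmodified equations, whatever their size. For $d=1$ we have $P_K\equiv0$.

We treat targets $\pi=\ee^{-W}\G(\Gamma,0)$ with $W$ smooth and Lipschitz, and assume neither convexity nor smallness of $W$. Starting from $N$ narrow Gaussians with independent random means, we prove in Theorem~\ref{thm:main} that for all $t\geq0$
\begin{equation}\label{eq:intro}
\HB(\rho_t|\bar\rho_t)\le\varepsilon_N,\qquad \HB(\rho_t|\pi)\le C\ee^{-2\beta t}+2\varepsilon_N,
\end{equation}
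where the second estimate is for $\beta>0$ and has an analogue for $\beta=0$. The error satisfies
\[
\E\,\varepsilon_N\le\exp\big(CK(\log N)^{3/4}\big)\,N^{-2/(d+2)}.
\]
This is $N^{-2/(d+2)+o(1)}$ for fixed $K$, and also if $K\to\infty$ with $K=o((\log N)^{1/4})$. So the finite system \eqref{eq:ODE} is a convergent discretization of \eqref{eq:PDE} for all times, and it solves the nonconvex variational problem up to a vanishing error.

The result has three limitations. For $d\ge2$ and $\alpha>0$ we do not know whether the safeguard can be dropped, and for $P=0$ we then obtain only a conditional statement. The number of components needed for a given accuracy is exponential in $d$. Finally, time is continuous and the Gaussian averages are exact.

\paragraph{Earlier work}
That the birth--death term in \eqref{eq:PDE} yields target-independent rates goes back to \cite{LuLuNo19,LuSlWa23}; see \cite{CruPat26} for recent progress. Our concern is whether a finite system inherits this property. For kernelized particle approximations of Fisher--Rao flows, propagation of chaos is studied in \cite{LaLiMa26}, where a full quantitative error analysis is left open.

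For mixtures with a fixed common covariance and equal weights, \cite{HKDM24} proves a descent property and bounds the error of the \emph{global} minimizer. Such mixtures are closely related to the blob method \cite{CaCrPa19}, whose convergence for linear diffusion is established in \cite{CrJaTu23,CESW24}. Global convergence results for conic particle flows \cite{ChiBac18,Chiz22,YaWaRi24} concern other objectives and particles of fixed shape. A current survey of mixture algorithms is given in \cite[Sec.\,1.2]{LaiChe26}. We know of no earlier global convergence theorem for finite mixtures with evolving covariances and non-log-concave targets, nor of a proof that such mixtures approximate \eqref{eq:PDE}.

We use the relative entropy method \cite{Yau91,JabWan18}. The gain in consistency from letting particles deform affinely is familiar from linearly transformed particle methods \cite{CCCC18}. The new point is a stability estimate that needs no lower bound on the mixture, on its masses, or on its covariances.

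\paragraph{Overview of the paper}
In Section~\ref{se:reduced}, we write \eqref{eq:ODE} in terms of projections onto quadratic polynomials, define the safeguard, and collect the properties of \eqref{eq:PDE}.

In Section~\ref{se:relent}, we differentiate $\HB(\rho_t|\bar\rho_t)$. The only critical term pairs $\log(\rho/\bar\rho)$ with a defect that is orthogonal to all quadratic polynomials. Under the $i$-th Gaussian, $\log(\rho/\bar\rho)$ differs from such a polynomial essentially by $\log(\rho/\rho_i)$, which is typically of size at most $\log N$. An interpolation turns this into a Gr\"onwall estimate with a rate $o(\log N)$. The resulting loss is smaller than any power of $N$.

In Section~\ref{se:long}, we prove \eqref{eq:intro} and then track the dependence on the height of the energy barriers. The appendices contain the interpolation inequality and the well-posedness proofs.

\section{Reduced gradient system for mixtures}\label{se:reduced}

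We write $|\rho|$ for the total mass of $\rho$, $\|\cdot\|_{p}$ for the norm of $L^p(\G(\Sigma_i,m_i))$ when $i$ is clear and $p<\infty$, and $\|\cdot\|_\infty$ for the supremum norm. The parameter space of one component is $\fP=\R^{d\times d}_{\mathrm{spd}}\times\R^d\times(0,\infty)$.

\subsection{Quadratic potentials}

Let $\fQ$ be the space of polynomials of degree at most two, and let $\Pi_i$ be the orthogonal projection onto $\fQ$ in $L^2(\G(\Sigma_i,m_i))$. Consider smooth functions whose derivatives grow at most polynomially. Gaussian integration by parts shows that $\Pi_if$ is the element of $\fQ$ with the same averages $\av f_i$, $\av{\nabla f}_i$, $\av{\nabla^2f}_i$ as $f$. We set
\[
\fa_i(f,g)=\av{\alpha\nabla f\cdot\nabla g+\beta fg}_i=\av{f\,(\beta-\alpha\cL_i)g}_i,\qquad \cL_i=\Delta-\Sigma_i^{-1}(x-m_i)\cdot\nabla,
\]
so that $\int f\,\K(\rho_i)g\dd x=\kappa_i\fa_i(f,g)$. The operator $\cL_i$ is symmetric and maps $\fQ$ into itself. Hence it commutes with $\Pi_i$, and
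\begin{equation}\label{eq:sym}
\fa_i(f,\xi)=\fa_i(\Pi_if,\xi)\qquad\text{for all }\xi\in\fQ .
\end{equation}

As observed in \cite[Sec.\,3.2]{LMTZ25}, quadratic potentials keep a scaled Gaussian within its family. For $\xi\in\fQ$ with Hessian $H$, the equation $\partial_t\rho_i=-\K(\rho_i)\xi$ is equivalent to
\begin{equation}\label{eq:quad}
\dot\Sigma_i=-\alpha(H\Sigma_i+\Sigma_iH)-\beta\Sigma_iH\Sigma_i,\quad
\dot m_i=-(\alpha I+\beta\Sigma_i)\av{\nabla\xi}_i,\quad
\dot\kappa_i=-\beta\kappa_i\av\xi_i .
\end{equation}
To a $C^1$ function $F$ of the covariance we associate the polynomial
\[
\zeta_i^F(x)=F(\Sigma_i)+(x-m_i)\cdot\mathrm DF(\Sigma_i)(x-m_i)-\tr\big(\mathrm DF(\Sigma_i)\Sigma_i\big).
\]
It represents the differential of $\kappa_iF(\Sigma_i)$. Indeed, along any curve in $\fP$,
\begin{equation}\label{eq:zeta}
\ddt\big(\kappa_iF(\Sigma_i)\big)=\int\zeta^F_i\,\partial_t\rho_i\dd x .
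\end{equation}
Therefore \eqref{eq:ODE} and its energy balance take the form
\begin{equation}\label{eq:GF}
\partial_t\rho_i=-\K(\rho_i)\xi_i,\qquad \xi_i=\Pi_ih+\zeta_i^P,\qquad \ddt\mathsf E=-\sum_i\kappa_i\fa_i(\xi_i,\xi_i).
\end{equation}

\subsection{The safeguard}

With the saturated covariance $B=(I+\Sigma^{-1})^{-1}$, we define the \emph{size} $\tau$ and the \emph{eccentricity} $\chi$ of $\Sigma$, and a combination $\omega>0$ of the two, by
\[
\tau=\tr B,\qquad \chi=\tr B\,\tr B^{-1},\qquad \omega^2=\tau\chi .
\]
A subscript $i$ means evaluation at $\Sigma_i$. Diagonalizing $\Sigma$ gives
\begin{equation}\label{eq:tau}
\tfrac12\min\{1,\tr\Sigma\}\le\tau\le\tr\Sigma,\qquad 1\le\chi\le d^2\cond(\Sigma),
\end{equation}
where $\cond(\Sigma)$ is the ratio of the extreme eigenvalues. For $K\ge1$ we set
\begin{equation}\label{eq:PK}
P_K=\frac{\tau}{K}\,\frac{(\chi-K)_+^3}{\chi^2}.
\end{equation}
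This is a $C^2$ function. Distinguishing $\chi\ge2K$ from $\chi<2K$, we find
\begin{equation}\label{eq:PKbounds}
KP_K\le\omega^2\le 8K(P_K+\tau).
\end{equation}
The next lemma says that a potential with bounded Hessian changes these quantities at a bounded relative rate.

\begin{lemma}[Strain estimates]\label{lem:strain}
Let $f\ge0$ be smooth and $b=(2\alpha+\beta)\|\nabla^2f\|_\infty<\infty$. Then
\[
-\fa_i(\zeta_i^\tau,f)\le b\tau_i,\qquad -\fa_i(\zeta_i^{\omega^2},f)\le3b\,\omega_i^2,\qquad -\fa_i(\zeta_i^{P_K},f)\le 3b\,\omega_i^2/K .
\]
Moreover, $\fa_i(\zeta_i^\tau,\zeta_i^\tau)\le(4\alpha+(d+2)\beta)\tau_i$.
\end{lemma}

\begin{proof}
We drop the index and move the component by \eqref{eq:quad} with $\xi=\Pi f$, so that $H=\av{\nabla^2f}$. For $F\ge0$, formulas \eqref{eq:sym} and \eqref{eq:zeta} give $-\fa(\zeta^F,f)=\dot F-\beta\av fF\le\dot F$. Since $\ddt B^{-1}=\alpha(H\Sigma^{-1}+\Sigma^{-1}H)+\beta H$, we have
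\[
\ddt\tr B^{-1}=\tr\big(H(2\alpha\Sigma^{-1}+\beta I)\big),\qquad \dot\tau=-\tr\big(H(2\alpha\Sigma^{-1}+\beta I)B^2\big).
\]
Here $0\le2\alpha\Sigma^{-1}+\beta I\le(2\alpha+\beta)B^{-1}$, and these matrices commute with $B$. Thus $|\dot\tau|\le b\tau$ and $|\dot\chi|\le2b\chi$. The function $\chi\mapsto(\chi-K)_+^3/\chi^2$ is at most $\chi$ and has its derivative in $[0,1]$. The three estimates follow.

For the last assertion, $\mathrm D\tau=(I+\Sigma)^{-2}$ yields
\[
\fa(\zeta^\tau,\zeta^\tau)=4\alpha\tr\big(\Sigma(I+\Sigma)^{-4}\big)+\beta\tau^2+2\beta\tr\big(\Sigma^2(I+\Sigma)^{-4}\big).
\]
Both traces are at most $\tau$, and $\tau\le d$.
\end{proof}

\subsection{Standing assumptions and well-posedness}

Throughout the paper we assume the following.
\begin{itemize}
\item[(A1)] $\pi=\ee^{-W}\gamma$, where $\gamma=\G(\Gamma,0)$ and $W\in C^\infty(\R^d)$ has bounded derivatives of every order $k\ge1$.
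\item[(A2)] $\bar\rho_0=\theta*\gamma$ for a finite, compactly supported measure $\theta\ge0$, and $\bar\rho_0\ge\pi$.
\end{itemize}
Assumption (A1) covers all smooth perturbations of a Gaussian with bounded derivatives, all finite Gaussian mixtures with a common covariance, and the posteriors of logistic and Student-$t$ regression with a Gaussian prior.

Assumption (A2) is a choice of initialization. If $W\ge0$, one can take $\theta=\delta_0$ and start from the prior. In general, a large multiple of $\sum_k(\delta_{R\Gamma e_k}+\delta_{-R\Gamma e_k})$ with $R$ large is admissible. The function $\log(\bar\rho_0/\gamma)$ is the logarithm of the Laplace transform of a compactly supported measure. Hence $\bar h_0\ge0$ has bounded derivatives of every order $k\geq1$.

Unless stated otherwise, constants $C$ may depend on $d,\Gamma,W,\theta,\alpha,\beta$, but never on $N$, $K$, $t$, or the mixture. Constants $C_d$ depend only on $d$. The next two propositions are proved in Appendix~\ref{app:well}.

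\begin{proposition}[Solutions of \eqref{eq:ODE}]\label{pr:ODE}
Let $P\ge0$ be of class $C^2$. For every initial value in $\fP^N$, system \eqref{eq:ODE} has a unique global solution, with the convention that a component is discarded when its mass reaches zero. At each of these at most $N$ times, $t\mapsto\rho_t$ is continuous in $L^1$, and the parameters of the remaining components are continuous.
\end{proposition}

We set $\pi_\infty=\pi$ if $\beta>0$. If $\beta=0$, mass is conserved and we set $\pi_\infty=|\theta|\,\pi/|\pi|$.

\begin{proposition}[Solutions of \eqref{eq:PDE}]\label{pr:PDE}
Equation \eqref{eq:PDE} has a unique global smooth solution with initial value $\bar\rho_0$ for which all spatial derivatives of $\bar h$ of order $k\ge1$ are bounded, locally uniformly in time. It satisfies $0\le\bar h_t\le\ee^{-\beta t}\sup\bar h_0$ and $|\bar\rho_t|\le|\theta|$. There is $\nu>0$ such that
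\[
\sfb(t):=\sum_{k=1}^3\|\nabla^k\bar h_t\|_\infty\le C\ee^{-\nu t},\qquad \Big|\log\frac{\bar\rho_t(x)}{\pi_\infty(x)}\Big|\le C\ee^{-\nu_*t}(1+|x|),
\]
where $\nu_*=\beta$ if $\beta>0$ and $\nu_*=\nu$ if $\beta=0$.
\end{proposition}

\section{Relative entropy estimates}\label{se:relent}

Let $\rho$ solve \eqref{eq:ODE} with arbitrary initial data and $N\ge3$, and let $\bar\rho$ be as in Proposition~\ref{pr:PDE}. We use the notation
\[
g=\log\frac{\rho}{\bar\rho}=h-\bar h,\qquad\phi(r)=r-1+\ee^{-r},\qquad\eta_i=\av{\phi(g)}_i,
\]
and the functionals
\[
\cH=\HB(\rho|\bar\rho)=\sum_i\kappa_i\eta_i,\quad \cW=\sum_i\kappa_iP(\Sigma_i),\quad \cT=\sum_i\kappa_i\tau_i,\quad\Omega=\sum_i\kappa_i\omega_i^2 .
\]
All computations take place between the times at which components are discarded. There, $g$ and $\partial_t\bar h$ and their spatial derivatives grow at most polynomially, while $\rho$ and $\bar\rho$ have Gaussian tails. This justifies differentiation under the integral and integration by parts.

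\subsection{The relative entropy identity}

We introduce the dissipation $\cD$, the defects $q_i$, and the remainder $\cR$ by
\begin{align*}
\Xi_i&=\Pi_ig+\zeta_i^P, & \cD&=\sum_i\kappa_i\fa_i(\Xi_i,\Xi_i),\\
w_i&=\bar h-\Pi_i\bar h,\quad q_i=(\beta-\alpha\cL_i)w_i, & \cR&=\sum_i\kappa_i\av{g\,q_i}_i .
\end{align*}
Since $\cL_i$ commutes with $\Pi_i$, the defect $q_i$ is orthogonal to $\fQ$.

\begin{proposition}\label{pr:identity}
We have
\begin{align}
\ddt(\cH+\cW)&=-\cD+\cR-\sum_i\kappa_i\fa_i(\zeta_i^P,\bar h)-\beta\int\bar h\,\phi(g)\rho\dd x,\label{eq:identity}\\
\ddt\cT&\le C\sqrt{\cD\,\cT}+C\sfb\,\cT.\label{eq:T}
\end{align}
\end{proposition}

\begin{proof}
We start from $\dot\cH=\int g\,\partial_t\rho\dd x+\int(1-\ee^g)\partial_t\bar\rho\dd x$. By \eqref{eq:PDE} and the relation $\rho-\bar\rho=\rho g-\rho\phi(g)$,
\begin{align*}
\int(1-\ee^g)\partial_t\bar\rho\dd x&=\int\big(\alpha\rho\nabla g\cdot\nabla\bar h+\beta(\rho-\bar\rho)\bar h\big)\dd x\\
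&=\sum_i\kappa_i\fa_i(g,\bar h)-\beta\int\bar h\,\phi(g)\rho\dd x.
\end{align*}
In \eqref{eq:GF} we have $\xi_i=\Xi_i+\Pi_i\bar h$. Using \eqref{eq:sym} and \eqref{eq:zeta}, we get
\begin{align*}
\int g\,\partial_t\rho\dd x+\dot\cW&=-\sum_i\kappa_i\fa_i(\Xi_i,\Xi_i+\Pi_i\bar h)\\
&=-\cD-\sum_i\kappa_i\big(\fa_i(g,\Pi_i\bar h)+\fa_i(\zeta_i^P,\bar h)\big).
\end{align*}
Adding the two formulas gives \eqref{eq:identity}, because $\fa_i(g,w_i)=\av{g\,q_i}_i$.

Similarly, $\dot\cT=-\sum_i\kappa_i\fa_i(\zeta_i^\tau,\Xi_i+\bar h)$. Now \eqref{eq:T} follows from the Cauchy--Schwarz inequality and Lemma~\ref{lem:strain} with $f=\bar h$.
\end{proof}

The last term in \eqref{eq:identity} is nonpositive since $\bar h\ge0$, and the one before it is controlled by Lemma~\ref{lem:strain}. It remains to estimate $\cR$.

\subsection{The size of the defect}

\begin{lemma}\label{lem:defect}
With $\sigma_i=\tr\Sigma_i$, we have
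\[
\|w_i\|_8\le C_d\min\big\{\sfb\sqrt{\sigma_i},\,\|\bar h\|_\infty\big\},\qquad\|\cL_iw_i\|_8\le C_d\,\sfb\,\omega_i .
\]
\end{lemma}

\begin{proof}
By affine invariance, the projections onto polynomials of degree at most $0$, $1$, or $2$ are bounded on $L^p(\G(\Sigma_i,m_i))$, $2\le p<\infty$, with norms depending only on $d$ and $p$. The functions $w_i$, $\nabla w_i$, $\nabla^2w_i$ are the errors made in projecting $\bar h$, $\nabla\bar h$, $\nabla^2\bar h$ onto degrees $2$, $1$, $0$, respectively. We may therefore compare with zero or with a Taylor polynomial at $m_i$. As $\|x-m_i\|_p\le C_{d,p}\sqrt{\sigma_i}$, this gives the bound for $w_i$ and, by \eqref{eq:tau},
\[
\|\nabla w_i\|_{16}\le C_d\sfb\min\{1,\sigma_i\}\le C_d\sfb\,\tau_i,\qquad\|\nabla^2w_i\|_8\le C_d\sfb\min\{1,\sqrt{\sigma_i}\}\le C_d\sfb\sqrt{\tau_i}.
\]
Furthermore, $\|\Sigma_i^{-1}(x-m_i)\|_{16}\le C_d(\tr B_i^{-1})^{1/2}$. H\"older's inequality yields
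\[
\|\cL_iw_i\|_8\le C_d\sfb\big(\sqrt{\tau_i}+\tau_i(\tr B_i^{-1})^{1/2}\big)\le 2C_d\sfb\,\omega_i.\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{eq:q}
\|q_i\|_8\le C\sfb\,\big(\omega_i+\sqrt{\sigma_i}\,\mathbf 1_{\{\sigma_i>1\}}\big).
\end{equation}
If $\alpha=0$, this holds with $\sqrt{\tau_i}$ in place of $\omega_i$.

\begin{remark}
Lemma~\ref{lem:defect} is the reason for the safeguard. For a thin component of length $l\le1$ and width $w\ll l$, we have $\omega\approx l^2/w$. The exact flow bends such a component, which an affine velocity field cannot do. The dissipation controls $l$ through \eqref{eq:T}, but not the ratio $l/w$.
\end{remark}

\subsection{The remainder}

The function $\ell_i=\log(\rho/\rho_i)$ is nonnegative and satisfies $\av{\ee^{\ell_i}}_i=|\rho|/\kappa_i$. By Markov's inequality, it exceeds $\log(|\rho|/\kappa_i)+r$ with probability at most $\ee^{-r}$ under $\G(\Sigma_i,m_i)$. Consequently,
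\begin{equation}\label{eq:ell}
\|\ell_i\|_2\le A_i:=2+\log(|\rho|/\kappa_i),
\end{equation}
regardless of the positions and shapes of the other components. This bound is useful because
\begin{equation}\label{eq:split}
g=\log(\rho_i/\gamma)+\ell_i+W-\bar h\qquad\text{with}\quad\log(\rho_i/\gamma)\in\fQ .
\end{equation}

We call a component \emph{light} if $\kappa_i<N^{-3}|\rho|$ and \emph{heavy} otherwise. Heavy components satisfy $A_i\le2+3\log N$. The function $y\mapsto y(2-\log y)^2$ increases on $(0,1]$, and $r\le\LB(r)+2$ gives $|\rho|\le\cH+2|\theta|$. Hence
\begin{equation}\label{eq:light}
\sum_{i\text{ light}}\kappa_i(A_i^2+N)\le\frac{C_d|\rho|}N\le C_d\Big(\cH+\frac{|\theta|}N\Big).
\end{equation}

The following inequality is proved in Appendix~\ref{app:ineq}. It replaces the bound $\|g\|_2^2\le C\av{\phi(g)}$, which fails because $\phi$ grows only linearly at $+\infty$.

\begin{lemma}[Entropy interpolation]\label{lem:interp}
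Let averages and norms refer to a nondegenerate Gaussian probability measure on $\R^d$. Let $g=p+f$ with $p\in\fQ$ and $\|f\|_2\le A$, where $A\ge1$, and assume $\eta=\av{\phi(g)}<\infty$. Then $\|p\|_2\le C_d(A+\eta)$. For every $q\in L^8$ orthogonal to $\fQ$,
\[
|\av{gq}|\le C_d\big(\eta^{1/2}+A^{1/4}\min\{\eta,A\}^{3/4}\big)\|q\|_8\le 2C_d\sqrt{A\eta}\,\|q\|_8 .
\]
\end{lemma}

\begin{proposition}[Remainder estimate]\label{pr:R}
We have
\[
|\cR|\le C\sfb\,(\log N)^{3/4}\big(\cH+\Omega+N^{-1}\big).
\]
If $\alpha=0$, the same holds with $\cT$ in place of $\Omega$.
\end{proposition}

\begin{proof}
We fix $i$ and drop the index from $A_i,\eta_i,\sigma_i,\omega_i,\tau_i$. The function $\varphi=W-\bar h$ is Lipschitz, uniformly in time. By \eqref{eq:ell} and \eqref{eq:split}, we can write $g=p+f$ with
\[
p=\log(\rho_i/\gamma)+\varphi(m_i),\qquad f=\ell_i+\varphi-\varphi(m_i),\qquad\|f\|_2\le A':=A+C\sqrt\sigma .
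\]
In the variable $z=\Sigma_i^{-1/2}(x-m_i)$, the Hessian of $p$ is $\Sigma_i^{1/2}\Gamma^{-1}\Sigma_i^{1/2}-I$. So Lemma~\ref{lem:interp} gives
\[
\tr(\Gamma^{-1}\Sigma_i)-d=\av{p\,(|z|^2-d)}_i\le\sqrt{2d}\,\|p\|_2\le C(A+\sqrt\sigma+\eta),
\]
and therefore
\begin{equation}\label{eq:sigma}
\sigma\le C(A+\eta).
\end{equation}
Since $q_i$ is orthogonal to $p$, estimate \eqref{eq:q} provides the rough bound
\begin{equation}\label{eq:rough}
|\av{g\,q_i}_i|=|\av{f\,q_i}_i|\le C\sfb\,(A+\sqrt\sigma)(\omega+\sqrt\sigma).
\end{equation}

\emph{Light components.} By \eqref{eq:sigma}, the right-hand side of \eqref{eq:rough} is at most $C\sfb(A^2+\omega^2+\eta)$. By \eqref{eq:light}, these components contribute at most $C\sfb(\cH+\Omega+N^{-1})$ to $|\cR|$.

\emph{Heavy components with $\eta\ge A$.} Here $\sigma\le C\eta$ and $A+\sqrt\sigma\le C\sqrt{A\eta}$. Thus \eqref{eq:rough} gives $|\av{g\,q_i}_i|\le C\sfb\sqrt A\,(\eta+\omega^2)$.

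\emph{Heavy components with $\eta<A$.} Here $\sigma\le CA$ and $A'\le CA$. Lemma~\ref{lem:interp} and \eqref{eq:q} yield
\[
|\av{g\,q_i}_i|\le C\sfb\,\big(\eta^{1/2}+A^{1/4}\eta^{3/4}\big)\big(\omega+A^{1/2}\mathbf 1_{\{\sigma>1\}}\big).
\]
The terms containing $\omega$ are at most $C\sfb\sqrt{A\eta}\,\omega$. The others are at most $C\sfb A^{3/4}(\eta+\mathbf 1_{\{\sigma>1\}})$, and $\mathbf 1_{\{\sigma>1\}}\le2\tau\le2\omega^2$ by \eqref{eq:tau}.

Every heavy component thus satisfies $|\av{g\,q_i}_i|\le C\sfb(\log N)^{3/4}(\eta+\omega^2)$. We multiply by $\kappa_i$ and sum. For $\alpha=0$, the same argument applies with $\sqrt\tau$ in place of $\omega$.
\end{proof}

\subsection{Stability for all times}

We can now close the estimate. No assumption is made on the initial mixture.

\begin{theorem}[Stability]\label{thm:stab}
Let $N\ge3$ and $K\ge1$. The estimate
\begin{equation}\label{eq:stab}
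\HB(\rho_t|\bar\rho_t)\le\exp\big(CK(\log N)^{3/4}\big)\Big(\cH(0)+\cW(0)+\cT(0)+\frac1N\Big)
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] for all $t\ge0$, if $P=P_K$;
\item[(b)] for all $t\ge0$ and with $K=1$, if $P=0$ and either $d=1$ or $\alpha=0$;
\item[(c)] if $P=0$, on every interval $[0,T]$ on which $\Omega\le K\cT$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), Lemma~\ref{lem:strain} and \eqref{eq:PKbounds} give
\[
-\sum_i\kappa_i\fa_i(\zeta_i^P,\bar h)\le C\sfb(\cW+\cT),\qquad\Omega\le8K(\cW+\cT).
\]
Both inequalities are trivial in case (c). They are also trivial in case (b) with $d=1$, where $\Omega=\cT$. For $\alpha=0$ we use the last sentence of Proposition~\ref{pr:R}. In all cases, \eqref{eq:identity} and Proposition~\ref{pr:R} lead to
\[
\ddt(\cH+\cW)\le-\cD+CK(\log N)^{3/4}\,\sfb\,\big(\cH+\cW+\cT+N^{-1}\big).
\]
Let $a(t)=\ee^{-\nu t/2}$, so that $\sfb\le Ca^2$. From \eqref{eq:T}, Young's inequality, and $\dot a\le0$, we obtain $\ddt(a\cT)\le\cD+Ca^2\cT$. The functional $\cX=\cH+\cW+a\cT+N^{-1}$ therefore satisfies
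\[
\dot\cX\le CK(\log N)^{3/4}\,a(t)\,\cX .
\]
When a component is discarded, $\cX$ does not jump upwards. Indeed, $\HB$ is jointly lower semicontinuous in $L^1$, and only nonnegative terms are removed from $\cW$ and $\cT$. If no component is left, then $\cH=|\bar\rho_t|$ is nonincreasing. Since $a$ is integrable on $(0,\infty)$, Gr\"onwall's lemma gives \eqref{eq:stab}.
\end{proof}

The condition in (c) says that a weighted mean of the eccentricities is at most $K$. It involves only the parameters of the mixture and can be checked along the unmodified flow.

\section{Long-time estimates for multimodal targets}\label{se:long}

\subsection{Random initial data}

We set $s=N^{-2/(d+2)}$ and initialize \eqref{eq:ODE} by
\begin{equation}\label{eq:init}
\Sigma_i(0)=s\Gamma,\qquad\kappa_i(0)=\frac{|\theta|}N,\qquad m_i(0)\sim\frac{\theta}{|\theta|}*\G\big((1-s)\Gamma,0\big)\ \text{ independently}.
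\end{equation}
No information on the modes of $\pi$ is used.

\begin{lemma}\label{lem:init}
For $N\ge3$ we have $\E\,\HB(\rho_0|\bar\rho_0)\le Cs(\log N)^{d/2}$. If $\theta=\delta_0$, the constant depends only on $d$.
\end{lemma}

\begin{proof}
Fix $x$ and put $u=\rho_0(x)/\bar\rho_0(x)$. By construction, $\E u=1$. Each Gaussian density is bounded by $s^{-d/2}\gamma(0)$, and $s^{-d/2}/N=s$. Independence thus gives $\E u^2\le1+c_0s/\bar\rho_0(x)$ with $c_0=|\theta|\gamma(0)$. By Jensen's inequality, $\E\LB(u)=\E[u\log u]\le\log\E u^2$. Using $\log(1+y)\le\min\{y,\sqrt y\}$, we find for every $R>0$
\[
\E\,\HB(\rho_0|\bar\rho_0)\le\int\bar\rho_0\log\Big(1+\frac{c_0s}{\bar\rho_0}\Big)\dd x\le CsR^d+\sqrt{c_0s}\int_{|x|>R}\sqrt{\bar\rho_0}\dd x .
\]
As $\bar\rho_0$ has Gaussian tails, the choice $R=C\sqrt{\log N}$ proves the claim. For $\theta=\delta_0$, the middle integral does not depend on $\Gamma$.
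\end{proof}

\subsection{Global convergence}

To pass from $\bar\rho_t$ to the target, let $k_t=\log(\bar\rho_t/\pi_\infty)$. Then
\[
\HB(\rho_t|\pi_\infty)=\HB(\rho_t|\bar\rho_t)+\int(\rho_tk_t-\bar\rho_t+\pi_\infty)\dd x .
\]
The Fenchel inequality $rk\le\LB(r)+\ee^k-1$ with $r=\rho_t/\bar\rho_t$ gives
\begin{equation}\label{eq:three}
\HB(\rho_t|\pi_\infty)\le2\,\HB(\rho_t|\bar\rho_t)+\int(\ee^{k_t}-1)^2\pi_\infty\dd x .
\end{equation}
We arrive at our main result.

\begin{theorem}[Global convergence of Gaussian mixtures]\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}, and let $\alpha,\beta\ge0$ with $\alpha+\beta>0$. For $N\ge3$ and $K\ge1$, let $\rho$ solve \eqref{eq:ODE} with $P=P_K$ and the initial data \eqref{eq:init}. Then there is a random variable $\varepsilon_N$ with
\[
\E\,\varepsilon_N\le\exp\big(CK(\log N)^{3/4}\big)\,N^{-2/(d+2)}
\]
such that, for all $t\ge0$,
\[
\HB(\rho_t|\bar\rho_t)\le\varepsilon_N\qquad\text{and}\qquad\HB(\rho_t|\pi_\infty)\le C\ee^{-2\nu_*t}+2\varepsilon_N .
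\]
For $\beta>0$ we have $\pi_\infty=\pi$ and $\nu_*=\beta$. If $d=1$ or $\alpha=0$, the same statements hold for the unmodified flow $P=0$, with $K=1$.
\end{theorem}

\begin{proof}
Let $\varepsilon_N$ be the right-hand side of \eqref{eq:stab}. By \eqref{eq:tau} and \eqref{eq:PKbounds},
\[
\cW(0)+\cT(0)\le2\,\Omega(0)\le2|\theta|\,d^2\cond(\Gamma)\,s\tr\Gamma .
\]
Together with $N^{-1}\le s$ and Lemma~\ref{lem:init}, this bounds $\E\,\varepsilon_N$. The factor $C(\log N)^{d/2}$ is absorbed into the exponential.

The first estimate is Theorem~\ref{thm:stab}. By Proposition~\ref{pr:PDE}, we have $|\ee^{k_t}-1|\le C\ee^{-\nu_*t}\ee^{C|x|}$. Since $\pi_\infty$ has Gaussian tails, the second estimate follows from \eqref{eq:three}.
\end{proof}

\begin{remark}
The identity
\[
\HB(\rho|\pi)=|\rho|\,\HB\Big(\frac\rho{|\rho|}\Big|\frac\pi{|\pi|}\Big)+|\pi|\,\LB\Big(\frac{|\rho|}{|\pi|}\Big)
\]
shows that, for $\beta>0$, the normalized mixture approximates the normalized target in Kullback--Leibler divergence. At the same time, $\sum_i\kappa_i$ approximates the normalizing constant $|\pi|$.
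\end{remark}

\subsection{Targets with high energy barriers}

The rate $2\beta$ in Theorem~\ref{thm:main} is independent of the target, but the constants are not. We now make their dependence on the barrier height polynomial, at the price of a safeguard that acts on all components.

Let $U\in C^\infty(\R^d)$ be bounded together with all its derivatives, and let $\min U=0$. For $L\ge1$ we consider the target $\ee^{-LU(y)}\G(I,0)(y)\dd y$. In the variable $x=\sqrt L\,y$ this means
\begin{equation}\label{eq:lowT}
W(x)=L\,U(x/\sqrt L),\qquad\Gamma=LI,\qquad\theta=\delta_0,\qquad M:=\|W\|_\infty=L\|U\|_\infty .
\end{equation}
For $\beta=0$, equation \eqref{eq:PDE} then describes Langevin dynamics at temperature $1/L$. If $U$ has several nondegenerate wells, its relaxation time is exponential in $L$ \cite{BoGaKl05}.

\begin{theorem}[Polynomial dependence on the barriers]\label{thm:barrier}
There are $\alpha_*\in(0,1]$ and $C$, depending only on $U$ and $d$, with the following property. Assume \eqref{eq:lowT}, $\beta=1$, $0\le\alpha\le\alpha_*$, and $N\ge\max\{3,L\}$. Let $\rho$ solve \eqref{eq:ODE} with the initial data \eqref{eq:init} and
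\[
P=\delta\,\omega^2,\qquad\delta=L^2(L+\log N).
\]
Then there is a random variable $\varepsilon_N$ with $\E\,\varepsilon_N\le CL^4(\log N)^{1+d/2}N^{-2/(d+2)}$ such that $\HB(\rho_t|\bar\rho_t)\le\varepsilon_N$ for all $t\ge0$, and
\[
\frac{\HB(\rho_t|\pi)}{|\pi|}\le3M^2\ee^{-2t}+CL^{d/2}\varepsilon_N\qquad\text{whenever }M\ee^{-t}\le1 .
\]
\end{theorem}

For fixed $d$, a relative error $\epsilon$ is thus reached in time $\log L+\frac12\log(1/\epsilon)+C$, with a number of components that is polynomial in $L/\epsilon$.

\begin{proof}
In this proof, $C$ depends only on $U$ and $d$.

\emph{Step 1: bounds for $\bar h$.} The function $\psi(t,y)=\bar h(t,\sqrt L\,y)/L$ solves
\[
\partial_t\psi=\frac\alpha L(\Delta\psi-y\cdot\nabla\psi)+\alpha(\nabla\psi-\nabla U)\cdot\nabla\psi-\psi,\qquad\psi(0,\cdot)=U .
\]
Let $n(t)$ be the maximum of $\|\partial^j\psi(t,\cdot)\|_\infty$ over all multi-indices with $1\le|j|\le3$. Each such derivative is a bounded solution of a linear drift--diffusion equation. The drift grows linearly, the coefficient of order zero is $-1-\alpha|j|/L$, and the source is bounded by $C\alpha(n+n^2)$. The maximum principle gives
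\[
n(t)\le\ee^{-t}n(0)+C\alpha\int_0^t\ee^{-(t-r)}\big(n(r)+n(r)^2\big)\dd r .
\]
Choose $\alpha_*$ with $C\alpha_*(2+n(0))\le\frac12$. As long as $n\le n(0)+1$, Gr\"onwall's lemma yields $n(t)\le n(0)\ee^{-t/2}$. By continuity, this holds for all $t$. Together with Proposition~\ref{pr:PDE}, we obtain
\[
0\le\bar h_t\le M\ee^{-t},\qquad\|\nabla^2\bar h_t\|_\infty\le C\ee^{-t/2},\qquad\sfb(t)\le CL\ee^{-t/2}.
\]

\emph{Step 2: the remainder.} Lemma~\ref{lem:defect} and \eqref{eq:tau} now give $\|q_i\|_8\le CL\ee^{-t/2}\omega_i$. In \eqref{eq:split} we take $f=\ell_i+W-\bar h$, so that $\|f\|_2\le A_i+M$. For a heavy component, $A_i+M\le C\delta/L^2$, and Lemma~\ref{lem:interp} yields
\[
|\av{g\,q_i}_i|\le C\ee^{-t/2}\sqrt{\eta_i\,\delta}\;\omega_i\le C\ee^{-t/2}(\eta_i+\delta\omega_i^2).
\]
For a light component, we use $\delta\ge L^3$ and $L\le N$ to get
\[
|\av{g\,q_i}_i|\le C\ee^{-t/2}(A_i+M)L\,\omega_i\le C\ee^{-t/2}(A_i^2+N+\delta\omega_i^2).
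\]
By \eqref{eq:light}, it follows that $|\cR|\le C\ee^{-t/2}(\cH+\cW+N^{-1})$.

\emph{Step 3: conclusion.} Lemma~\ref{lem:strain} gives $-\sum_i\kappa_i\fa_i(\zeta_i^P,\bar h)\le C\ee^{-t/2}\cW$. From \eqref{eq:identity} and Gr\"onwall's lemma, treating discarded components as before, we obtain
\[
\cH(t)\le\varepsilon_N:=C\big(\cH(0)+\cW(0)+N^{-1}\big).
\]
Here $\cW(0)\le d^3\delta sL\le CL^4s\log N$, and Lemma~\ref{lem:init} bounds $\E\,\cH(0)$.

If $M\ee^{-t}\le1$, then $(\ee^{\bar h_t}-1)^2\le3M^2\ee^{-2t}$. Moreover, $U(y)\le C|y-y_0|^2$ for a minimizer $y_0$ of $U$, whence $|\pi|\ge L^{-d/2}/C$. The last assertion follows from \eqref{eq:three}.
\end{proof}

\appendix

\section{Proof of the entropy interpolation inequality}\label{app:ineq}

We prove Lemma~\ref{lem:interp}. Write $g=g^\flat+g^\sharp$ with $g^\flat=\min\{g,1\}$ and $g^\sharp=(g-1)_+$. We have $\phi(r)\ge r^2/3$ for $r\le1$, and $\phi(r)\ge\max\{1/3,\,r-1\}$ for $r\ge1$. Hence
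\[
\|g^\flat\|_2\le\sqrt{3\eta},\qquad\|g^\sharp\|_1\le\eta ,
\]
and $\|p\|_1\le\|g\|_1+\|f\|_1\le\sqrt{3\eta}+\eta+A$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are equivalent on $\fQ$, and by affine invariance the constant depends only on $d$. This proves $\|p\|_2\le C_d(A+\eta)$.

If $\eta\ge A$, then $|\av{gq}|=|\av{fq}|\le A\|q\|_8$, which is the claim. If $\eta<A$, then $\|g^\sharp\|_2\le\|p\|_2+\|f\|_2\le C_dA$. Interpolation gives
\[
\|g^\sharp\|_{8/7}\le\|g^\sharp\|_1^{3/4}\|g^\sharp\|_2^{1/4}\le C_d\,\eta^{3/4}A^{1/4},
\]
and we conclude from $|\av{gq}|\le\|g^\flat\|_2\|q\|_2+\|g^\sharp\|_{8/7}\|q\|_8$. The final inequality of the lemma holds because $A\geq1$ and $\min\{\eta,A\}^{3/4}\le A^{1/4}\eta^{1/2}$.\qed

\section{Well-posedness}\label{app:well}

\begin{proof}[Proof of Proposition~\ref{pr:ODE}]
The function $\log\rho$ and its derivatives with respect to the parameters grow at most polynomially in $x$, locally uniformly on $\fP^N$. Hence $\mathsf E\in C^2(\fP^N)$, and \eqref{eq:ODE} has a unique solution on a maximal interval $[0,T)$. Assume $T<\infty$. By \eqref{eq:GF},
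\begin{equation}\label{eq:diss}
\int_0^T\sum_i\kappa_i\fa_i(\xi_i,\xi_i)\dd t\le\mathsf E(0).
\end{equation}
Since $\dot\kappa_i^2/\kappa_i\le\beta\kappa_i\fa_i(\xi_i,\xi_i)$, we have $\sqrt{\kappa_i}\in H^1(0,T)$. So every mass has a finite limit at $T$.

Consider a component whose limit mass is positive. As $\LB(r')\le\LB(r)+1$ for $0\le r'\le r$, we have $\HB(\rho_i|\pi)\le\mathsf E(0)+|\pi|$. It follows that
\[
\tfrac12\big(\tr(\Gamma^{-1}\Sigma_i)-\log\det\Sigma_i+m_i\cdot\Gamma^{-1}m_i\big)+\av W_i
\]
is bounded from above on $[0,T)$. Because $W$ is Lipschitz, the parameters of this component stay in a compact subset of $\fP$. There the reduced Onsager operator is bounded, so their squared speed is at most a constant times $\kappa_i\fa_i(\xi_i,\xi_i)$. By \eqref{eq:diss}, they converge in $\fP$ as $t\to T$.

By maximality, at least one mass tends to zero. The mixture converges in $L^1$ to the mixture of the remaining components, from which we restart. This can happen at most $N$ times.
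\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:PDE}]
For $\alpha=0$ we have $\bar h_t=\ee^{-\beta t}\bar h_0$, and all claims are clear. Let $\alpha>0$. In terms of $\bar h$, equation \eqref{eq:PDE} reads
\[
\partial_t\bar h=\alpha(\Delta-\Gamma^{-1}x\cdot\nabla)\bar h-\beta\bar h+\alpha f,\qquad f=(\nabla\bar h-\nabla W)\cdot\nabla\bar h .
\]

\emph{Step 1: local solutions.} Let $T_t$ be the Ornstein--Uhlenbeck semigroup generated by $\alpha(\Delta-\Gamma^{-1}x\cdot\nabla)$. For $k\geq0$ and $t\le1$, Mehler's formula gives
\[
\|\nabla^kT_tu\|_\infty\le C\|\nabla^ku\|_\infty,\qquad\|\nabla^{k+1}T_tu\|_\infty\le Ct^{-1/2}\|\nabla^ku\|_\infty .
\]
Put $n_k=\sum_{j=1}^k\|\nabla^j\bar h\|_\infty$. For each $k\geq1$, a contraction argument in this seminorm yields a unique local solution of
\begin{equation}\label{eq:duh}
\bar h_t=\ee^{-\beta t}T_t\bar h_0+\alpha\int_0^t\ee^{-\beta(t-r)}T_{t-r}f_r\dd r .
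\end{equation}
Whenever $n_k$ is bounded, the product rule gives
\begin{equation}\label{eq:tame}
\|\nabla^kf\|_\infty\le C\big(\|\nabla^{k+1}\bar h\|_\infty+n_k\big).
\end{equation}
By induction and the singular Gr\"onwall lemma \cite[Lem.\,7.1.1]{Henr81}, the solution is smooth, with bounded derivatives of all orders $k\geq1$, as long as $n_1$ stays bounded.

\emph{Step 2: the gradient.} We use reflection coupling \cite{Eber16} for a controlled diffusion, as in \cite{Conf23}. Fix $t$, let $V=-\log\pi$, and let $v$ be a bounded adapted process. Suppose that
\[
\mathrm dY_r=(v_r-\alpha\nabla V(Y_r))\dd r+\sqrt{2\alpha}\dd\mathsf B_r,\qquad Y_0=y,
\]
for a Brownian motion $\mathsf B$. It\^o's formula for $\ee^{-\beta r}\bar h_{t-r}(Y_r)$ and the inequality $v\cdot p-\alpha|p|^2\le|v|^2/(4\alpha)$ show that
\begin{equation}\label{eq:control}
\bar h_t(y)\ge\E\Big[\ee^{-\beta t}\bar h_0(Y_t)-\frac1{4\alpha}\int_0^t\ee^{-\beta r}|v_r|^2\dd r\Big],
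\end{equation}
with equality for the feedback $v_r=2\alpha\nabla\bar h_{t-r}(Y_r)$. The choice $v=0$ gives $\bar h_t\ge0$, and the case of equality gives $\bar h_t\le\ee^{-\beta t}\sup\bar h_0$.

Let $X$ start at $x$ and use the optimal feedback. Let $Y$ start at $y$ and use the same process $v$. Until the two processes meet, the noise of $Y$ is that of $X$ reflected in the hyperplane orthogonal to $X-Y$; afterwards $Y=X$. Then \eqref{eq:control} implies
\[
\bar h_t(x)-\bar h_t(y)\le\ee^{-\beta t}\|\nabla\bar h_0\|_\infty\,\E|X_t-Y_t|.
\]
Let $\Lambda=1+\|\nabla W\|_\infty$, and let $\lambda$ be the smallest eigenvalue of $\Gamma^{-1}$. Before the meeting time, $R=|X-Y|$ has drift at most $\alpha(2\Lambda-\lambda R)$ and quadratic variation $8\alpha\dd r$. The function $F(R)=R+b(1-\ee^{-\Lambda R})$ with $b=\ee^{4\Lambda^2/\lambda}$ satisfies $R\le F(R)\le(1+b\Lambda)R$ and
\[
4F''+(2\Lambda-\lambda R)F'\le-2b\Lambda^2\ee^{-\Lambda R}+2\Lambda-\lambda R\le-\lambda R/2 .
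\]
Thus $\E R_t\le C\ee^{-c\alpha t}|x-y|$ for some $c>0$. We conclude that $n_1(t)\le C\ee^{-\nu t}$ with $\nu=\beta+c\alpha$. In particular, the solution is global.

\emph{Step 3: higher derivatives.} Assume that $n_k(t)\le C\ee^{-\nu t}$. We restart \eqref{eq:duh} at a time $t_0$ and use \eqref{eq:tame}. For $t\in(t_0,t_0+1]$ this gives
\[
\|\nabla^{k+1}\bar h_t\|_\infty\le\frac{C\ee^{-\nu t_0}}{\sqrt{t-t_0}}+C\int_{t_0}^t\frac{\|\nabla^{k+1}\bar h_r\|_\infty}{\sqrt{t-r}}\dd r .
\]
The singular Gr\"onwall lemma yields $\|\nabla^{k+1}\bar h_{t_0+1}\|_\infty\le C\ee^{-\nu t_0}$. Together with Step~1 on $[0,1]$, induction gives $\sfb(t)\le C\ee^{-\nu t}$.

\emph{Step 4: values.} We have $\|f_r\|_\infty\le C\ee^{-\nu r}$ with $\nu>\beta$, and $|T_t\bar h_0|\le C(1+|x|)$. So \eqref{eq:duh} shows that $\bar h_t\le C\ee^{-\beta t}(1+|x|)$. Hence $\bar\rho_t$ has Gaussian tails, and $\ddt|\bar\rho_t|=-\beta\int\bar\rho_t\bar h_t\dd x\le0$. This completes the proof for $\beta>0$.

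If $\beta=0$, then $k_t=\log(\bar\rho_t/\pi_\infty)$ has Lipschitz constant at most $C\ee^{-\nu t}$ and satisfies $\int\ee^{k_t}\pi_\infty\dd x=|\pi_\infty|$. This forces $|k_t(0)|\le C\ee^{-\nu t}$, and the claim follows.
\end{proof}

\footnotesize
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{LMTZ25}

\bibitem[BGK05]{BoGaKl05} A.~Bovier, V.~Gayrard, and M.~Klein. Metastability in reversible diffusion processes II: precise asymptotics for small eigenvalues. \emph{J. Eur. Math. Soc.}, 7, 2005.

\bibitem[CC*18]{CCCC18} M.~Campos Pinto, J.~A.~Carrillo, F.~Charles, and Y.-P.~Choi. Convergence of a linearly transformed particle method for aggregation equations. \emph{Numer. Math.}, 139, 2018.

\bibitem[CCP19]{CaCrPa19} J.~A.~Carrillo, K.~Craig, and F.~S.~Patacchini. A blob method for diffusion. \emph{Calc. Var. Partial Differential Equations}, 58, 2019.

\bibitem[CE*24]{CESW24} J.~A.~Carrillo, A.~Esposito, J.~Skrzeczkowski, and J.~S.-H.~Wu. Nonlocal particle approximation for linear and fast diffusion equations. arXiv:2408.02345, 2024.

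\bibitem[ChB18]{ChiBac18} L.~Chizat and F.~Bach. On the global convergence of gradient descent for over-parameterized models using optimal transport. In \emph{NeurIPS}, 2018.

\bibitem[Chi22]{Chiz22} L.~Chizat. Sparse optimization on measures with over-parameterized gradient descent. \emph{Math. Program.}, 194, 2022.

\bibitem[CJT23]{CrJaTu23} K.~Craig, M.~Jacobs, and O.~Turanova. Nonlocal approximation of slow and fast diffusion. Preprint, 2023.

\bibitem[Con23]{Conf23} G.~Conforti. Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton--Jacobi--Bellman equations. \emph{Ann. Appl. Probab.}, 33, 2023.

\bibitem[CrP26]{CruPat26} F.~R.~Crucinio and S.~Pathiraja. Preservation of log-concavity and convergence of Wasserstein--Fisher--Rao gradient flows. arXiv:2609.18118, 2026.

\bibitem[Ebe16]{Eber16} A.~Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields}, 166, 2016.

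\bibitem[Hen81]{Henr81} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math.~840. Springer, 1981.

\bibitem[HK*24]{HKDM24} T.~Huix, A.~Korba, A.~Durmus, and E.~Moulines. Theoretical guarantees for variational inference with fixed-variance mixture of Gaussians. arXiv:2406.04012, 2024.

\bibitem[JaW18]{JabWan18} P.-E.~Jabin and Z.~Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.}, 214, 2018.

\bibitem[LaC26]{LaiChe26} Z.~Lai and Y.~Chen. Affine invariant convergence of Fisher--Rao gradient flows and their discretizations for Gaussian variational inference. arXiv:2612.16109, 2026.

\bibitem[LC*22]{LCBBR22} M.~Lambert, S.~Chewi, F.~Bach, S.~Bonnabel, and P.~Rigollet. Variational inference via Wasserstein gradient flows. In \emph{NeurIPS}, 2022. arXiv:2205.15902.

\bibitem[LKS19]{LiKhSc19} W.~Lin, M.~E.~Khan, and M.~Schmidt. Fast and simple natural-gradient variational inference with mixture of exponential-family approximations. In \emph{ICML}, 2019.

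\bibitem[LLM26]{LaLiMa26} P.~Lazi\'c, L.~Liu, and M.~B.~Majka. On propagation of chaos for the Fisher--Rao gradient flow in entropic mean-field optimization. arXiv:2602.15094, 2026.

\bibitem[LLN19]{LuLuNo19} Y.~Lu, J.~Lu, and J.~Nolen. Accelerating Langevin sampling with birth-death. arXiv:1905.09863, 2019.

\bibitem[LMS18]{LiMiSa18} M.~Liero, A.~Mielke, and G.~Savar\'e. Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures. \emph{Invent. Math.}, 211, 2018.

\bibitem[LMTZ25]{LMTZ25} M.~Liero, A.~Mielke, O.~Tse, and J.-J.~Zhu. Evolution of Gaussians in the Hellinger--Kantorovich--Boltzmann gradient flow. arXiv:2504.20400, 2025.

\bibitem[LSW23]{LuSlWa23} Y.~Lu, D.~Slep\v cev, and L.~Wang. Birth-death dynamics for sampling: global convergence, approximations and their asymptotics. \emph{Nonlinearity}, 36, 2023.

\bibitem[Yau91]{Yau91} H.-T.~Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.}, 22, 1991.

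\bibitem[YWR23]{YaWaRi24} Y.~Yan, K.~Wang, and P.~Rigollet. Learning Gaussian mixtures using the Wasserstein--Fisher--Rao gradient flow. arXiv:2301.01766, 2023.

\end{thebibliography}
\end{document}
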